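\documentclass[a4paper,11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{times}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]

\newcommand{\ST}{\mathrm{ST}}
\newcommand{\VP}{\mathrm{VP}}
\newcommand{\VNP}{\mathrm{VNP}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\ind}{\mathbf{1}}

\title{Simpler Monotone Lower Bounds for the Spanning Tree Polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give simpler proofs, at full strength, of both main theorems of Chattopadhyay, Datta, Ghosal and Mukhopadhyay \cite{CDGM22} on the spanning tree polynomial.

The first theorem says that the spanning tree polynomial of a constant-degree expander on $n$ vertices needs monotone circuits of size $2^{\Omega(n)}$. We prove it without counting trees. An observation about shortest paths takes the place of the Matrix Tree Theorem.

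The second theorem says that the full set-multilinear polynomial needs monotone circuits of size $2^{\Omega(n)}$ once it is perturbed by $\pm\epsilon$ times the spanning tree polynomial of the complete graph, for any $\epsilon\ge 2^{-\eta n}$, where $\eta>0$ is a constant. We prove it by summing Fourier coefficients over the paths that end at the root and applying Cauchy--Schwarz once. No gadget reduction, inner product bound, random embedding or tail estimate is needed.
\end{abstract}

\section{Introduction}\label{sec:intro}

How much does an arithmetic circuit gain from cancellation? Valiant \cite{Val80} showed that the gain can be exponential. Jerrum and Snir \cite{JS82} showed the same for the spanning tree polynomial of the complete graph, which is a determinant and hence lies in $\VP$. For $N$ variables, both monotone lower bounds have the form $2^{\Omega(\sqrt N)}$. Chattopadhyay, Datta, Ghosal and Mukhopadhyay \cite{CDGM22} strengthened the bound of Jerrum and Snir in two directions.

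The first direction is quantitative. Replacing the complete graph by a constant-degree expander, they obtained the first $2^{\Omega(N)}$ monotone lower bound for a polynomial in $\VP$; this part first appeared in \cite{CDM20}. Their proof, like that of \cite{JS82}, compares the number of all spanning trees with the number that one product can contain. So does the recent bound of Hertrich and Stargalla \cite{HS26} for tropical circuits with scalar gates. Cavalar, Fabris, Mukhopadhyay, Srinivasan and Yehudayoff \cite{CFMSY25} have since proved a $2^{\Omega(N)}$ bound for a different polynomial, which even has small depth-three circuits, by way of unique disjointness.

The second direction is robustness. Hrube\v{s} \cite{Hru20} proved that general circuit lower bounds for $f$ would follow from monotone lower bounds for $F+\epsilon f$, where $F$ is a fixed easy polynomial and $\epsilon$ is arbitrarily small. Such bounds are called \emph{$\epsilon$-sensitive}. Chattopadhyay, Datta and Mukhopadhyay \cite{CDM21} used discrepancy to reach exponentially small $\epsilon$ for a polynomial in $\VNP$, and \cite{CDGM22} did so for the spanning tree polynomial. Later $\epsilon$-sensitive bounds for other polynomials and models appear in \cite{CGM22,Par26}.

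We reprove both theorems of \cite{CDGM22} from first principles. To our knowledge, the original proofs were the simplest ones available.

\subsection*{Details of Our Results}

Let $V=\{2,\ldots,n\}$ and call vertex $1$ the \emph{root}. A map $\nu:V\to[n]$ is a \emph{tree} if the arcs $(i,\nu(i))$ lead from every vertex to the root. For a directed graph $D$ on $[n]$, put
\[
\ST_n(D)=\sum_{\nu}\ \prod_{i\in V}x_{i,\nu(i)},
\]
where $\nu$ ranges over the trees whose arcs lie in $D$. For an undirected graph $G$, let $\widetilde G$ consist of both orientations of every edge of $G$, and let $\lambda_2$ be the second largest adjacency eigenvalue of $G$.

\begin{theorem}\label{thm:expander}
Let $G$ be a $d$-regular graph on $n\ge100$ vertices with $d\ge20$ and $\lambda_2\le d/2$. Any monotone circuit computing $\ST_n(\widetilde G)$ has size at least $e^{n/1600}$.
\end{theorem}

The hypothesis in \cite{CDGM22} is that $\lambda_2\le d^{1-\alpha}$ for a fixed $\alpha>0$ and a sufficiently large constant $d$. This implies ours as soon as $d\ge\max\{20,2^{1/\alpha}\}$.

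We keep the starting point of \cite{JS82,CDGM22}: a small circuit gives a short sum of products, and no product uses both orientations of an edge that crosses its partition. We then drop the counting. Any edge outside a shortest-path tree can be forced into a spanning tree \emph{in either direction}. Forcing a well-chosen edge annihilates a constant fraction of the products, and this can be repeated $\Omega(n)$ times. The original proof is also short, and its constant in the exponent is better. What we save is the Matrix Tree Theorem, on which it rests, together with the estimate for the number of monomials of a product.

For the second theorem, write $\ST_n$ for the polynomial of the complete graph, and let $F_{n-1,n}=\prod_{i\in V}\sum_{j\in[n]}x_{i,j}$.

\begin{theorem}\label{thm:sensitive}
Let $n\ge20$ and $\epsilon\ge2^{-n/200}$. Any monotone circuit computing $F_{n-1,n}+\epsilon\cdot\ST_n$ or $F_{n-1,n}-\epsilon\cdot\ST_n$ has size at least $2^{n/800}/(4n^2)$.
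\end{theorem}

The proof of this theorem takes up most of \cite{CDGM22}. It reduces inner product to a spanning tree problem by a chain of gadgets, and embeds the chain at random. A tail bound shows that any nearly-balanced partition splits many gadgets correctly. The remaining gadgets are fixed by conditioning, and the discrepancy bound for inner product is applied. Finally, each product is broken into rectangles to pass from discrepancy to circuits.

None of these steps occurs here. As in \cite{CDM21,CDGM22}, we use a linear measure that is large on the target and small on products, but ours is defined directly under the uniform distribution on all maps $\nu:V\to[n]$. Every partial map $\sigma$ has a Fourier coefficient $\widehat p(\sigma)$ (see Section~\ref{sec:prelim}). A \emph{$k$-path} is the arc set of a simple directed path with $k$ arcs that ends at the root. We put
\begin{equation}\label{eq:measure}
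\M_k(p)=\sum_{k\text{-paths }P}\widehat p(P).
\end{equation}
For $k=\lfloor n/20\rfloor$ there are at least $(0.95n)^k$ paths, and each has coefficient exactly $n^{-k/2-1}$ in $\ST_n$. On the other hand, once the arcs leaving one side of a nearly-balanced partition are known, each remaining arc of the path has at most $0.72n$ possible heads. By Cauchy--Schwarz, a product with coefficients in $[0,1]$ then has measure at most $n(0.72n)^{k/2}$. The theorem follows because $0.95^2>0.72$.

Bounding a sum of Fourier coefficients of a rectangle by Cauchy--Schwarz and Parseval is a method of Raz \cite{Raz95}, developed further by Klauck \cite{Kla07}. Testing against a function whose signs need not agree with the target is the idea of generalized discrepancy \cite{Kla07,Razb03}. Our contribution is the choice of paths as the index set, which handles all partitions at once. We bypass the discrepancy lemma of \cite{CDGM22} and do not reprove it.

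\subsection*{Organization.}
Section~\ref{sec:prelim} fixes notation and proves two standard facts. Section~\ref{sec:expander} proves Theorem~\ref{thm:expander}. Section~\ref{sec:upper} bounds the measure of a product, Section~\ref{sec:lower} computes the path coefficients of $\ST_n$, and Section~\ref{sec:sensitive} deduces Theorem~\ref{thm:sensitive}. Section~\ref{sec:open} lists two questions.

\section{Preliminaries}\label{sec:prelim}

\subsubsection*{Notation}
Undirected graphs are simple, and $E(A,B)$ is the set of edges between $A$ and $B$. An arc $(i,j)$ has \emph{tail} $i$ and \emph{head} $j$. A partition $(A,B)$ of $V$ is \emph{nearly-balanced} if $|A|,|B|\le2|V|/3$. A real polynomial is \emph{monotone} if its coefficients are nonnegative. A \emph{monotone circuit} has addition and multiplication gates of fan-in two, and its inputs are variables and nonnegative constants. Its \emph{size} is its number of gates.

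\subsubsection*{Ordered Polynomials}
A polynomial $p$ is \emph{ordered on} $A\subseteq V$ if each of its monomials has the form $\prod_{i\in A}x_{i,\nu(i)}$ for some $\nu:V\to[n]$. We write $p(\nu)$ for the coefficient of this monomial. Thus $p$ is also a function of $\nu$ that depends only on $\nu|_A$. Probabilities and expectations refer to a uniformly random $\nu:V\to[n]$, and $\|p\|=(\E[p(\nu)^2])^{1/2}$.

\subsubsection*{Structure of Monotone Circuits}
A \emph{nearly-balanced product} is a polynomial $ab$, where $a$ and $b$ are monotone and are ordered on the two sides of a nearly-balanced partition. The following decomposition is standard; see \cite[Lemma 1]{Yeh19}.

\begin{lemma}\label{lem:structure}
Let $n\ge3$. If $p$ is ordered on $V$ and has a monotone circuit of size $s$, then $p$ is a sum of at most $s$ nearly-balanced products.
\end{lemma}

\begin{proof}
Suppose $p\ne0$. Walk down from the output, always to a child of largest degree, until the degree is at most $2|V|/3$. Each step at most halves the degree, so the gate reached computes a polynomial $a$ of degree more than $|V|/3$. Let $p'$ be the output when this gate is replaced by $0$. Treating the gate as a new variable shows that $p=p'+ab$ for some monotone $b$. Nothing cancels, so any monomial of $a$ times any monomial of $b$ occurs in $p$. Hence $ab$ is zero or a nearly-balanced product. Repeat with $p'$, which is ordered on $V$ and is computed with fewer non-constant gates.
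\end{proof}

\subsubsection*{Fourier Coefficients}
A \emph{partial map on} $A\subseteq V$ is a set $\sigma\subseteq A\times[n]$ of arcs with distinct tails. Define
\[
\chi_{i,j}(\nu)=\frac{n\cdot\ind[\nu(i)=j]-1}{\sqrt n},\qquad
\chi_\sigma=\prod_{(i,j)\in\sigma}\chi_{i,j},\qquad
\widehat p(\sigma)=\E[p(\nu)\chi_\sigma(\nu)].
\]
These numbers are the rescaled values of the Efron--Stein components of $p$ \cite{ES81}. The functions $\chi_\sigma$ are linearly dependent, but Parseval's identity still holds.

\begin{lemma}\label{lem:parseval}
If $p$ is ordered on $A$, then $\sum_\sigma\widehat p(\sigma)^2=\|p\|^2$, where $\sigma$ ranges over the partial maps on $A$.
\end{lemma}

\begin{proof}
For any $\mu,\nu:V\to[n]$,
\[
\sum_\sigma\chi_\sigma(\mu)\chi_\sigma(\nu)
=\prod_{i\in A}\Big(1+\sum_{j=1}^n\chi_{i,j}(\mu)\chi_{i,j}(\nu)\Big)
=\prod_{i\in A}\big(n\cdot\ind[\mu(i)=\nu(i)]\big).
\]
Multiply by $p(\mu)p(\nu)$ and average over independent uniform $\mu$ and $\nu$.
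\end{proof}

\section{Strongly Exponential Lower Bound Without Counting Trees}\label{sec:expander}

We use expansion only through the usual bound on cuts \cite{AM85}.

\begin{lemma}\label{lem:cut}
A graph $G$ as in Theorem~\ref{thm:expander} is connected, and $|E(A,B)|\ge dn/10$ for every nearly-balanced partition $(A,B)$ of $V$.
\end{lemma}

\begin{proof}
Let $L$ be the Laplacian of $G$. For $S\subseteq[n]$, the vector $z=\ind_S-\frac{|S|}{n}\ind$ is orthogonal to $\ind$, so
\[
|E(S,[n]\setminus S)|=z^{\mathsf T}Lz\ \ge\ (d-\lambda_2)\,z^{\mathsf T}z\ \ge\ \frac d2\cdot\frac{|S|(n-|S|)}{n}.
\]
Thus $G$ is connected. For $S=A$, the right side is at least $\frac d2\cdot\frac{|A||B|}{n-1}\ge d(n-1)/9$. At most $d$ edges meet the root, and $d(n-1)/9-d\ge dn/10$ for $n\ge100$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:expander}]
Given a circuit of size $s$, write $\ST_n(\widetilde G)$ as a sum of at most $s$ nearly-balanced products. Start with $D=\widetilde G$. To \emph{pin $u$ to $v$} is to delete from $D$ all arcs leaving $u$ except $(u,v)$, and to set their variables to zero. We pin one vertex per round, making sure that every vertex can still reach the root. Then $\ST_n(D)\neq0$, so some product always remains nonzero.

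In each round, take a tree $T$ of shortest paths to the root in the current $D$. Call an edge $\{u,v\}\subseteq V$ of $G$ \emph{free} if neither $u$ nor $v$ has been pinned and $T$ contains neither $(u,v)$ nor $(v,u)$. A free edge has two properties.
\begin{enumerate}
\item \emph{Either endpoint may be pinned to the other.} Say we pin $u$ to $v$. Since $(v,u)$ is in $D$, a shortest path from $v$ can visit $u$ only on its first step. So the path in $T$ from $v$ to the root avoids $u$. After the pinning, $u$ reaches the root through $v$, and every other vertex follows $T$ to $u$ or to the root.
\item \emph{If the edge crosses the partition $(A,B)$ of a product $ab$, then one of the two pinnings makes $ab$ zero.} Say $u\in A$ and $v\in B$. No tree has a $2$-cycle, so $x_{u,v}$ is absent from $a$ or $x_{v,u}$ is absent from $b$. In the first case, pinning $u$ to $v$ makes every monomial of $a$ zero. The second case is symmetric.
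\end{enumerate}

As long as at most $n/40$ vertices are pinned, Lemma~\ref{lem:cut} and $d\geq20$ show that the partition of each product is crossed by at least
\[
\frac{dn}{10}-n-\frac{dn}{40}\ \ge\ \frac{dn}{40}
\]
free edges. There are at most $dn$ pinnings along free edges. By averaging, one of them annihilates at least a $1/40$ fraction of the remaining nonzero products, and we perform it. After $\lceil n/40\rceil$ rounds we obtain $1\le s\,(1-1/40)^{n/40}\le s\,e^{-n/1600}$.
\end{proof}

\section{Nearly-Balanced Products Have Small Measure}\label{sec:upper}

We turn to Theorem~\ref{thm:sensitive} and the measure \eqref{eq:measure}. Fix $1\le k<n$ and put $q=2n/3+k$.

\begin{lemma}\label{lem:upper}
Every nearly-balanced product satisfies $|\M_k(ab)|\le n\,q^{k/2}\,\|ab\|$.
\end{lemma}

\begin{proof}
Let $(A,B)$ be the partition of the product. Split each $k$-path $P$ into $P_A$ and $P_B$ according to the tails of its arcs. Since $\nu|_A$ and $\nu|_B$ are independent, $\widehat{ab}(P)=\widehat a(P_A)\,\widehat b(P_B)$ and $\|ab\|=\|a\|\,\|b\|$.

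For a given $\sigma$, at most $nq^{k-|\sigma|}$ paths have $P_A=\sigma$. Indeed, such a path is determined by its first vertex and by the heads of the $k-|\sigma|$ arcs of $P_B$, listed in the order of traversal. Each of these heads lies in $B$, is a tail of $\sigma$, or is the root. If the list is nonempty, this leaves at most $|B|+|\sigma|+1\le q$ choices for each entry.

By Lemma~\ref{lem:parseval}, it follows that
\[
\sum_P\frac{\widehat a(P_A)^2}{q^{|P_B|}}\le n\|a\|^2,
\qquad\text{and symmetrically}\qquad
\sum_P\frac{\widehat b(P_B)^2}{q^{|P_A|}}\le n\|b\|^2.
\]
Since $|P_A|+|P_B|=k$, Cauchy--Schwarz gives
\[
|\M_k(ab)|=q^{k/2}\,\bigg|\sum_P\frac{\widehat a(P_A)}{q^{|P_B|/2}}\cdot\frac{\widehat b(P_B)}{q^{|P_A|/2}}\bigg|\le n\,q^{k/2}\,\|a\|\,\|b\|.\qedhere
\]
\end{proof}

\section{Path Coefficients of Spanning Tree Polynomial}\label{sec:lower}

A \emph{forest} is a partial map $\tau$ on $V$ with no cycle or loop. Let $r(\tau)$ be the number of vertices in the component of the root. We first recall a classical form of Cayley's formula (see \cite{Moo70}), with its proof.

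\begin{lemma}\label{lem:cayley}
For every forest $\tau$, we have $\Pr[\nu\text{ is a tree}\mid\tau\subseteq\nu]=r(\tau)/n$.
\end{lemma}

\begin{proof}
Use downward induction on $|\tau|$. If $\tau$ is defined on all of $V$, both sides are $1$. Otherwise take $u\in V$ with no outgoing arc. Let $t$ be the size of its component, which does not contain the root, and let $r=r(\tau)$. Reveal $\nu(u)$. If it lies in the component of $u$, a cycle forms. If it lies in the component of the root, that component grows to size $r+t$. In all other cases that component is unchanged. So the probability is
\[
\frac rn\cdot\frac{r+t}{n}+\frac{n-r-t}{n}\cdot\frac rn=\frac rn.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:lower}
For every $k$-path $P$, we have $\widehat{\ST_n}(P)=n^{-k/2-1}$.
\end{lemma}

\begin{proof}
Expand the product defining $\chi_P$. Since $\Pr[\tau\subseteq\nu]=n^{-|\tau|}$, Lemma~\ref{lem:cayley} gives
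\[
\widehat{\ST_n}(P)
=n^{-k/2}\sum_{\tau\subseteq P}(-1)^{k-|\tau|}\Pr[\nu\text{ is a tree}\mid\tau\subseteq\nu]
=n^{-k/2-1}\sum_{\tau\subseteq P}(-1)^{k-|\tau|}\,r(\tau).
\]
Let $e$ be the arc of $P$ farthest from the root, and pair each $\tau\subseteq P\setminus\{e\}$ with $\tau\cup\{e\}$. Adding $e$ raises $r$ by one if $\tau=P\setminus\{e\}$, and leaves it unchanged otherwise. Hence the last sum equals $1$.
\end{proof}

\section{$\epsilon$-Sensitive Lower Bound}\label{sec:sensitive}

\begin{proof}[Proof of Theorem~\ref{thm:sensitive}]
Suppose $g=F_{n-1,n}\pm\epsilon\cdot\ST_n$ has a monotone circuit of size $s$, and take $k=\lfloor n/20\rfloor$. As a function of $\nu$, the polynomial $F_{n-1,n}$ is constant. Each $\chi_P$ has mean zero, so $\M_k(F_{n-1,n})=0$. The number of $k$-paths is $(n-1)\cdots(n-k)\ge(n-k)^k$, and Lemma~\ref{lem:lower} yields
\[
|\M_k(g)|\ \ge\ \epsilon\,(n-k)^k\,n^{-k/2-1}.
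\]

By Lemma~\ref{lem:structure}, $g$ is a sum of at most $s$ nearly-balanced products. They are monotone, so each has its coefficients in $[0,1+\epsilon]$. Lemma~\ref{lem:upper} yields
\[
|\M_k(g)|\ \le\ s\,(1+\epsilon)\,n\,q^{k/2}.
\]
Now $n-k\ge\frac{19}{20}n$, $q\le\frac{43}{60}n$ and $(\frac{19}{20})^2\cdot\frac{60}{43}>\frac54$. Therefore
\[
s\ \ge\ \frac{\epsilon}{(1+\epsilon)\,n^2}\left(\frac{(n-k)^2}{nq}\right)^{k/2}
\ \ge\ \frac{\epsilon}{(1+\epsilon)\,n^2}\left(\frac54\right)^{k/2}.
\]
Finally, $(5/4)^{k/2}\ge2^{k/8}\ge2^{n/160-1}$ and $\epsilon/(1+\epsilon)\ge2^{-n/200-1}$. Hence $s\ge2^{n/800}/(4n^2)$.
\end{proof}

\section{Open Problems}\label{sec:open}

We leave two questions unanswered.
\begin{itemize}
\item Does the path measure work on constant-degree expanders? This would give the common strengthening of the two theorems asked for in \cite{CDGM22}. A strongly exponential $\epsilon$-sensitive bound is known for a polynomial in $\VNP$ \cite{CGM22}.
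\item The bound of Section~\ref{sec:sensitive} decreases linearly with $\epsilon$. Do the polynomials $F_{n-1,n}\pm\epsilon\cdot\ST_n$ remain hard for monotone circuits when, say, $\epsilon=2^{-n^2}$?
\end{itemize}

\end{document}
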